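\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\md}{\mathrm{md}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Unp}{\mathrm{Unp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\lem}{\le_{\mathrm m}}
\newcommand{\lenp}{\le_{\mathrm{NP}}}
\newcommand{\eqm}{\equiv_{\mathrm m}}
\newcommand{\up}{{\uparrow}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{The Complexity Map of Modal Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which complexities modal satisfiability can have. Up to
polynomial-time many-one equivalence, a problem is the satisfiability problem of
a consistent, finitely axiomatizable normal modal logic if and only if its
complement is recursively enumerable and every problem that reduces to it
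nondeterministically also reduces to it deterministically, both in polynomial
time. Exactly the same degrees are obtained from finitely axiomatizable logics
between S4 and S5 and, with unprovability in place of satisfiability, from
finitely axiomatizable extensions of intuitionistic logic. In particular there
is no gap between NP and PSPACE. Every $\Sigma^p_k$ is the exact complexity of a
finitely axiomatizable logic, and a logic of intermediate complexity exists
whenever NP$\neq$PSPACE. By contrast, no normal modal logic has a
$\Pi^p_k$-complete satisfiability problem unless the polynomial hierarchy
collapses.
\end{abstract}

\section{Introduction}

This paper asks how hard modal satisfiability can be when the logic is allowed
to vary. A modal logic is usually specified by adding finitely many axioms to
the basic system K, and each choice of axioms gives its own satisfiability
problem. We characterize the problems that arise in this way, up to
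polynomial-time equivalence.

For the familiar logics the answer is nearly always NP or PSPACE. Ladner
\cite{lad} proved that every logic between K and S4 is PSPACE-hard and that S5
is NP-complete. Statman \cite{statman} proved that intuitionistic logic is
PSPACE-complete. All consistent normal extensions of S4.3 are NP-complete
\cite{spaan}, and Halpern and R\^ego \cite{HR} traced the gap among the standard
epistemic logics to the axiom of negative introspection. Hemaspaandra and
Schnoor \cite{HS} showed that every nontrivial logic given by universal Horn
conditions on frames is NP-complete or PSPACE-hard, and the matching PSPACE
bound was later proved in general \cite{MO}. As they point out, these logics
avoid all the classes between NP and PSPACE. The levels of the polynomial
hierarchy have been captured by syntactic fragments of K \cite{DM}, but we know
of no earlier finitely axiomatizable logic that is complete for one of the
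higher levels.

At the other extreme, there are undecidable finitely axiomatizable extensions of
K \cite{isard} and of intuitionistic logic \cite{shehtman}. Simulations of
machines by axioms, developed by Thomason, Shehtman, Chagrov and others, are
surveyed in \cite{CZ,WZ}; see \cite{mich} for a recent undecidability result
about first-order definable logics. Such a simulation gives a lower bound. It
controls the formulae used in the reduction, and by itself says nothing about
the cost of deciding the other formulae.

A finer view comes from parameterized complexity. Satisfiability in K is
fixed-parameter tractable (FPT) in the number of variables and the modality
depth \cite{halpern}. Achilleos, Lampis and Mitsou \cite{ALM} showed that the
dependence on the depth is a tower of exponentials unless P=NP. They proposed to
draw a complexity map of modal satisfiability in terms of formula parameters,
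and asked what happens in other logics, such as the reflexive and transitive
ones. Here we draw the map along the second of these directions.

\medskip\noindent\textit{\textbf{Our contribution}}
We write $\Sat(L)$ for the satisfiability problem of a modal logic $L$, and
$\Unp(J)$ for the set of formulae that are unprovable in a superintuitionistic
logic $J$. Polynomial-time many-one reducibility and equivalence are written
$\lem$ and $\eqm$. We write $B\lenp A$ if there is a nondeterministic
polynomial-time machine, each branch of which accepts, rejects or outputs a
word, such that $x\in B$ iff some branch on $x$ accepts or outputs a member of
$A$ (cf.\ \cite{LLS}). We call $A$ \emph{NP-closed} if $B\lenp A$ always implies
$B\lem A$.

\begin{theorem}\label{thm:main}
The following are equivalent for a language $A$.
\begin{enumerate}
\item $A$ is co-r.e.\ and NP-closed.
\item $A\eqm\Sat(L)$ for a consistent, finitely axiomatizable normal modal
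logic $L$.
\item The same holds with $\mathrm{S4}\subseteq L\subseteq\mathrm{S5}$.
\item The same holds with $\mathrm{Grz}\subseteq L$.
\item $A\eqm\Unp(J)$ for a consistent, finitely axiomatizable
superintuitionistic logic~$J$.
\end{enumerate}
\end{theorem}

So, beyond the enumerability of theorems, there is exactly one constraint on the
complexity of a finitely axiomatizable logic. The dichotomies above cannot be
extended to all such logics unless NP=PSPACE, not even between S4 and S5. We
also show that fixed-parameter tractability in the number of variables and the
depth holds for every decidable logic, with a dependence on the depth that can
exceed any computable function. Theorem~\ref{thm:main} is similar in spirit to
the work of Sapir, Birget and Rips \cite{SBR} on the complexity of word problems
in finitely presented groups, but it uses none of their methods.

The necessity of the first condition has a short proof. For sufficiency we
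simulate a counter machine, and the main task is to bound the complexity of
\emph{all} formulae of the resulting logic. A formula can assert that an
unreachable configuration is present. In a transitive frame it can also assert
that a whole region of configurations is absent. Either ability might let it
pose questions much harder than $A$. We use two devices against this. A
\emph{reservoir} keeps the sum of the counters constant, so that a configuration
planted by the formula has only polynomially many descendants. \emph{Shadows}
are inert points, forced by the axioms, which the formula cannot distinguish
from distant configurations.

Several ingredients are classical. Representing a configuration by a point that
sees given levels of several ladders is the technique of
\cite[Chapter 16]{CZ}. Our ladders are sums of pieces of the Rieger--Nishimura
ladder, and the selection of maximal points is due to Fine \cite{fine85}.

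\medskip\noindent\textit{\textbf{Notation}}
Modal formulae are built from variables and $\bot$ using $\neg$, $\land$ and
$\Diamond$; the other connectives are abbreviations. The modality depth of
$\phi$ is $\md(\phi)$. For the standard logics, including Grzegorczyk's logic
Grz, see \cite{CZ}. We put $\Sat(L)=\{\phi\mid\neg\phi\notin L\}$. For a Kripke
complete logic this is satisfiability in a frame of the logic, and the logics we
construct are Kripke complete.

In a poset we say that $y$ \emph{sees} $z$ if $y\le z$, and $\up y$ is the set
of points that $y$ sees. The formula $\Diamond\phi$ is true at $y$ if $y$ sees a
point where $\phi$ is true. By a \emph{frame} we mean a poset with a least
point, the \emph{root}, together with a Boolean algebra of \emph{admissible}
subsets, closed under $\Diamond$, such that:
\begin{description}
\item[(F1)] if $Y,Z$ are finite and no point of $Y$ sees a point of $Z$, then
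some admissible upset contains $Y$ and is disjoint from $Z$;
\item[(F2)] every point of an admissible set sees a maximal point of that set.
\end{description}
Valuations take admissible values. A rooted poset without infinite ascending
chains, with all subsets admissible, is a frame and validates Grz. We call it a
\emph{Noetherian Kripke frame}.

We use the Blok--Esakia theorem \cite[Chapter 9]{CZ}, \cite{esakia} in two
forms. First, every normal $L\supseteq\mathrm{Grz}$ is complete for its Esakia
spaces with clopen valuations. These satisfy (F1) and (F2), so every
$\phi\in\Sat(L)$ is true, under some valuation, at the root of a frame that
validates $L$. Second, let $T$ be the G\"odel translation, which puts $\Box$ in
front of variables and implications. Then
$L\mapsto\rho L=\{\gamma\mid T(\gamma)\in L\}$ is an isomorphism from the
lattice of normal extensions of Grz onto the lattice of superintuitionistic
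logics.

\section{Nondeterministic Closure}\label{sec:closure}

In this section we prove the one constraint that all logics obey. The idea is to
name subformulae by new variables, as in \cite{statman}, and to let a
propositional formula choose their definitions.

\begin{theorem}\label{thm:closure}
$\Sat(L)$ is NP-closed for every consistent normal modal logic $L$, and
$\Unp(J)$ is NP-closed for every consistent superintuitionistic logic $J$.
\end{theorem}

\begin{proof}
Let $B\lenp\Sat(L)$. We may assume that every branch outputs a formula, using
$\top$ to accept and $\bot$ to reject. Fix an input $x$ and a polynomial bound
$N$ on the length of the outputs. Number the subformulae of an output $\psi$ by
distinct elements of $\{1,\dots,N\}$, giving $\psi$ the number $N$. Rename each
variable of $\psi$ to $g_j$, where $j$ is its number. Each remaining subformula
is described by an equation
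\[
g_j\leftrightarrow\bot,\quad g_j\leftrightarrow\neg g_a,\quad
g_j\leftrightarrow g_a\land g_b\quad\text{or}\quad
g_j\leftrightarrow\Diamond g_a .
\]
Let $\Eq(\psi)$ be the set of these equations. Take a variable $s_e$ for each of
the $O(N^3)$ possible equations $e$. The Cook--Levin construction gives, in
polynomial time, a propositional formula $C$ in the $s_e$ and auxiliary
variables whose satisfying assignments, restricted to the $s_e$, describe
exactly the sets $\Eq(\psi)$ for the outputs $\psi$. Put
\[
\Phi=C\land g_N\land\bigwedge_e\Big(s_e\to\bigwedge_{i=0}^N\Box^i e\Big).
\]

Suppose that $\Phi$ is true at a point of the canonical model of $L$. The values
of the $s_e$ there describe some $\Eq(\psi)$. By induction, the subformula $\chi$
of $\psi$ with number $j$ is equivalent to $g_j$ at all points within distance
$N-\md(\chi)$. Hence $\psi$ is true at the point, and $x\in B$.

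Conversely, let an output $\psi$ be in $\Sat(L)$. Substitute for the variables
of $C$ the constants of an assignment that satisfies $C$ and describes
$\Eq(\psi)$, and for each $g_j$ the subformula with number $j$, if there is one.
This instance of $\Phi$ is equivalent to $\psi$ in K. As $L$ is closed under
substitution, $\Phi\in\Sat(L)$. Thus $B\lem\Sat(L)$.

For $J$ we use $\bot$ to accept, $\top$ to reject, and equations for the
intuitionistic connectives. Put
\[
\Phi=\Big(C\land\bigwedge_s(s\lor\neg s)\land\bigwedge_e(s_e\to e)\Big)\to g_N,
\]
where $s$ ranges over the $s_e$ and the auxiliary variables. By case
distinction, $\Phi\in J$ iff $J$ contains every instance obtained by replacing
these variables by constants. Such an instance is intuitionistically equivalent
to $\top$ or to $\bigwedge\Eq(\psi)\to g_N$ for an output $\psi$, and every
output occurs. The last formula is in $J$ iff $\psi$ is. So $\Phi\notin J$ iff
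$x\in B$. \qed
\end{proof}

\section{Ladders and Boards}\label{sec:boards}

In this section we describe the frames of the logic to be constructed. Fix a
co-r.e.\ language $A\subseteq\{0,1\}^*$. All constants below may depend on $A$.
We begin with the posets that hold the counters.

\begin{definition}
Two points of a poset are \emph{neighbours} if they are incomparable. The poset
is a \emph{ladder} if its neighbour graph has maximum degree at most two, no
triangle and no 4-cycle. A \emph{position} is a point $b$ with two neighbours.
These are comparable, and we name them $b^-$ and $b^+$ so that $b^+<b^-$. A
ladder is \emph{endless} if $b^+$ is a position whenever $b$ is.
\end{definition}

\begin{lemma}\label{lem:ladder}
In a ladder the following hold.
\begin{enumerate}
\item[(a)] If $a,b,c,d$ is a path in the neighbour graph and $c<a$, then $d<a$
and $d<b$.
\item[(b)] The ladder is a linearly ordered sum of the connected components of
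its neighbour graph.
\item[(c)] If the ladder is endless, every component with more than two points
can be listed as $(\ell_j)_{j\in\mathbb N}$ or $(\ell_j)_{j\in\mathbb Z}$ so
that $\ell_j<\ell_i$ iff $j\ge i+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points $a,d$ are comparable, since there is no 4-cycle. As $a<d$ would
give $c<d$, we have $d<a$. The points $b,d$ are comparable, since there is no
triangle. As $b<d$ would give $b<a$, we have $d<b$.

(b) A point comparable with each of two neighbours lies on the same side of
both. So the order between points of different components depends only on the
components.

(c) The component is a path, possibly infinite, or a cycle of length at least
five. Applying (a) in both directions shows that $c<a$ iff $d<b$ for any four
consecutive points. So we can traverse the component in a direction in which
$\ell_{j+2}<\ell_j$ always holds, and then $\ell_{j+3}<\ell_j$ by (a).
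Transitivity gives $\ell_j<\ell_i$ for all $j\ge i+2$. This excludes a cycle,
and endlessness excludes a last point. \qed
\end{proof}

A component indexed by $\mathbb N$ is a \emph{ray}. Its positions are
$\ell_1,\ell_2,\dots$, and the \emph{offset} of $\ell_j$ is $j-1$. A ladder is
\emph{tame} if it has finitely many components, the top one is a single point,
and each is a ray or has at most two points. A tame ladder is endless and has no
infinite ascending chain.

A \emph{cut} is a nonempty upset of a ladder. To a position $b$ of an endless
ladder we attach the cuts $[b]=\up b$ and $[b^*]=\up b\cup\up b^-$. By
Lemma~\ref{lem:ladder}, for every cut $U$,
\begin{equation}\label{eq:cuts}
\begin{aligned}
U=[b]&\iff b\in U\text{ and }b^-\notin U,\\
U=[b^*]&\iff b^-,b\in U\text{ and }b^+,b^{++}\notin U.
\end{aligned}
\end{equation}
No cut is of both kinds, because $[b^*]$ contains $c^-$ whenever it contains a
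position $c$.

Next we fix a deterministic counter machine $M$ with counters $1,\dots,k-1$,
where $k\ge2$, an initial state $q_0$ and a different halting state $q_h$. Its
read-only tape is a partial function from $\mathbb N$ to $\{0,1,\#\}$. Each
state $q\ne q_h$ has one instruction, of one of three kinds:
\begin{itemize}
\item increment counter $i$ and go to $q'$;
\item if counter $i$ is positive, decrement it and go to $q'$, otherwise go to
$q''$;
\item go to $q_a$, where $a$ is the letter in the cell numbered by counter 1.
\end{itemize}
If that cell is undefined, the machine is stuck and never halts. By
\cite{minsky} we can choose $M$ so that, started with all counters zero, it
halts iff the tape begins with $x\#$ for some $x\in\{0,1\}^*\setminus A$. It
first reads $x$ into a counter and then runs a recognizer for the complement
of~$A$.

Let $Q$ consist of the states of $M$ and four more symbols $O,I_0,I_1,I_\#$,
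for the origin and the input letters. Given endless ladders
$\Lambda_1,\dots,\Lambda_k$, a \emph{fact} is an expression $R(\bar y)$, where
$R\in\ Q$ and $\bar y=(y_1,\dots,y_k)$ has a position of $\Lambda_i$ in place
$i$. A \emph{shadow} is a fact in which at least one position has been given a
star. The program $\Pi$ consists of the following clauses. Variables range over
the positions of the appropriate ladders, and $\bar y[i:=z]$ is $\bar y$ with
$z$ in place~$i$.
\begin{description}
\item[(P1)] $O(\bar y)\land O(\bar z)\land y_i\ne z_i\Rightarrow\bot$, for
$i\le k$.
\item[(P2)] $O(\bar y)\land z^+=y_i\Rightarrow\bot$, for $i\le k$.
\item[(P3)] $I_a(\bar y)\land I_{a'}(\bar z)\land y_1=z_1\Rightarrow\bot$, for
$a\ne a'$.
\item[(P4)] $O(\bar y)\Rightarrow q_0(\bar y[k:=z])$.
\item[(P5)] For an increment instruction:
$q(\bar y)\land z^+=y_k\Rightarrow q'(\bar y[i:=y_i^+,\,k:=z])$.
\item[(P6)] For a decrement instruction:
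$q(\bar y)\land z^+=y_i\Rightarrow q'(\bar y[i:=z,\,k:=y_k^+])$ and
$q(\bar y)\land O(\bar z)\land y_i=z_i\Rightarrow q''(\bar y)$.
\item[(P7)] For a read instruction and each letter $a$:
$q(\bar y)\land I_a(\bar z)\land y_1=z_1\Rightarrow q_a(\bar y)$.
\item[(P8)] $q_h(\bar y)\Rightarrow\bot$.
\end{description}
The last ladder is the reservoir. Clause (P4) starts one run for every possible
budget, and each increment is paid for from that budget.

For a set $P$ of facts, $\cl(P)$ is its closure under (P4)--(P7). We call $P$
\emph{consistent} if $\cl(P)$ satisfies all of $\Pi$. Let $x\#=a_0\cdots a_n$,
let $\bar o$ be a tuple of positions, and write $o^{+j}$ for the result of
applying $^+$ to $o$ exactly $j$ times. Put
\[
P_x(\bar o)=\{O(\bar o)\}\cup
\{I_{a_j}(\bar o[1:=o_1^{+j}])\mid 0\le j\le n\}.
\]
Over tame ladders, the \emph{weight} of a fact is the sum of its offsets.

\begin{lemma}\label{lem:program}
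\begin{enumerate}
\item[(a)] If $P_x(\bar o)$ is consistent, then $x\in A$. The converse holds if
the ladders are tame and every $o_i$ has offset zero.
\item[(b)] Let the ladders be tame and let $P$ be a set of facts of weight at
most $N$. In time polynomial in $N$ and the number of rays, one can list the
facts of weight at most $N$ in $\cl(P)$, and either decide whether $P$ is
consistent or compute a word $x$ such that $P$ is consistent iff $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the value $c$ of counter $i$ by $o_i^{+c}$. If $x\notin A$, then $M$
halts on $x\#$. Apply (P4) with $z=o_k^{+m}$, where $m$ bounds the sum of the
counters during this run. Then (P5)--(P7) follow the run and derive a
$q_h$-fact. This proves the first part of (a).

Now let the ladders be tame. Clauses (P4)--(P7) derive only facts whose symbol
is a state. So (P1)--(P3) can be checked on $P$ itself. Each of (P5)--(P7) has
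exactly one premise whose symbol is a state, and its conclusion has the same
weight as that premise. Hence the facts of weight at most $N$ in $\cl(P)$ are
derived without passing through heavier facts. Since $k$ is fixed, there are
polynomially many such facts, and we can list them.

If one of (P1)--(P3) fails, or the list contains a $q_h$-fact, then $P$ is
inconsistent. Suppose neither happens. If $P$ has no $O$-fact, the list is all
of $\cl(P)$ and $P$ is consistent. Otherwise $P$ has exactly one $O$-fact
$O(\bar o)$ by (P1), and its offsets are zero by (P2). By (P3), the $I$-facts
whose first position lies on the ray of $o_1$ define a tape. Every fact heavier
than $N$ descends from a conclusion of (P4). The descendants of
$q_0(\bar o[k:=z])$ are exactly the configurations of the run of $M$ on this
tape, for as long as the sum of the counters has not exceeded the offset of
$z$. So $P$ is inconsistent iff $M$ halts on the tape. If the tape begins with
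some $x\#$, we output $x$; otherwise $P$ is consistent. This proves (b).

For the second part of (a), note that $P_x(\bar o)$ satisfies (P1)--(P3), and
that all state facts in its closure descend from conclusions of (P4). They are
configurations of the run on $x\#$, which does not halt when $x\in A$. \qed
\end{proof}

We now represent facts by points of a frame. The kind of a point will be
determined by the maximal points that it sees. Let $W=\{1,\dots,k\}\cup Q$ and
$w=|W|$, so $w\ge8$. For $R\in Q$ put $C_R=\{1,\dots,k,R\}$. Let $E$ be the edge
set of a tree on $W$ that consists of paths of lengths $1$, $2$ and $w-4$ with a
common end. Put
\[
\DD=\{C_R\mid R\in Q\}\cup E,\qquad
\CC=\DD\cup\{W\}\cup\{\{i\}\mid i\in W\}.
\]
The two-element members of $\CC$ form a graph without nontrivial automorphisms.
Hence the identity is the only permutation of $W$ that maps $\CC$ into itself.
This is the only purpose of $E$.

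If the maximal points of a frame are numbered as $(m_i)_{i\in W}$, the
\emph{colour} of $y$ is $\{i\mid y\le m_i\}$. A frame is \emph{marked} if it has
exactly $w$ maximal points and, under some numbering, every member of $\CC$
occurs as a colour.

\begin{definition}
A \emph{board} is a marked frame, with such a numbering, in which:
\begin{description}
\item[(B1)] every colour belongs to $\CC$;
\item[(B2)] the root is the only point of colour $W$, and for $R\in Q$ the point
$m_R$ is the only point of colour $\{R\}$;
\item[(B3)] the points with colours in $\DD$, called \emph{records}, form an
antichain;
\item[(B4)] for each $i\le k$, the points of colour $\{i\}$ form a ladder
$\Lambda_i$.
\end{description}
The \emph{cuts} of a record are the sets of points it sees in the ladders
$\Lambda_i$ with $i$ in its colour. If the ladders are endless, a fact or shadow
$R(u_1,\dots,u_k)$ \emph{holds} if some record of colour $C_R$ has the cuts
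$[u_1],\dots,[u_k]$. A board is \emph{good} if its ladders are endless, all
shadows hold, and the facts that hold satisfy $\Pi$.
\end{definition}

The order of a board is determined by its ladders and by the colours and cuts of
its records. Conversely, take any $k$ tame ladders and any family of records,
with arbitrary cuts, in which every colour of $\DD$ occurs. Adding a root and
the points $m_R$ gives a Noetherian Kripke frame that is a board.

\section{The Logic}\label{sec:logic}

In this section we axiomatize the good boards. A modal logic cannot exclude the
degenerate images of its frames, so we must admit some other frames as well. We
arrange that these are easy to deal with.

\begin{definition}
A point $b$ of a frame with root $r$ is \emph{high} if $r<a<b$ for some $a$. The
frame is \emph{thin} if it has at most $w$ maximal points and no antichain of
$2w+1$ high points.
\end{definition}

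Every board is thin. Indeed, its high points lie in the $k$ ladders, which have
no antichain of three points, or are among the $m_R$.

\begin{theorem}\label{thm:axioms}
There is a finitely axiomatizable normal logic $L\supseteq\mathrm{Grz}$ such
that:
\begin{enumerate}
\item[(a)] every frame that validates $L$ is thin, and is a good board if it is
marked;
\item[(b)] a Noetherian Kripke frame validates $L$ if it is thin and unmarked,
or if it is a good board.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Thinness.} The first two axioms added to Grz are the negations of
\[
\bigwedge_{j=0}^{w}\Diamond\Box\Big(s_j\land\bigwedge_{l\ne j}\neg s_l\Big)
\]
and of
\[
\neg\Box s\land\bigwedge_{j=0}^{2w}\Diamond\Big(\Box s\land\neg\Box s_j\land
\Diamond\big(\Box s_j\land\bigwedge_{l\ne j}\neg\Box s_l\big)\Big).
\]
By (F1) and (F2), the first displayed formula can be made true at a point $y$
iff $y$ sees $w+1$ maximal points. If the second is true at $y$, its witnesses
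are points $y<a_j<b_j$ such that $b_0,\dots,b_{2w}$ is an antichain. Conversely,
given such points, let $s$ be an admissible upset that contains all $a_j$ and
omits $y$. Let $s_j$ be one that contains $b_j$ and omits $a_j$ and the other
$b_l$. Then the formula is true at $y$. So a frame validates the two axioms iff
it is thin.

\emph{Colours.} Take variables $p_i$ for $i\in W$, and put
\[
\kappa_C=\bigwedge_{i\in C}\Diamond\Box p_i\land
\bigwedge_{i\notin C}\neg\Diamond\Box p_i,\qquad
\tau=\bigwedge_{C\in\CC}\Diamond\kappa_C .
\]
The formula $\Diamond\Box p_i$ is true exactly at the points that see a maximal
point satisfying $p_i$. Suppose that $\tau$ is true somewhere in a thin frame.
For each $i$, the conjunct $\Diamond\kappa_{\{i\}}$ gives a maximal point $m_i$
that satisfies $p_i$ and no other $p_j$. These are all the maximal points. Hence
$\kappa_C$ defines the colour $C$ under this numbering, and the frame is marked.
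Conversely, in a marked frame (F1) gives a valuation under which each $p_i$ is
true at $m_i$ and at no other maximal point. Then $\tau$ is true at the root. In
a board, $\tau$ can be true only at the root, by (B2). It then induces the
numbering of the board, by (B1) and the choice of $\CC$.

All remaining axioms have the form $\tau\to\chi$, so they are valid in thin
unmarked frames. We go through the conditions that define a good board in order.
For each we give finitely many formulae $\chi$, built from the $\kappa_C$ and new
variables. Assuming the earlier conditions, and that the $\kappa_C$ define the
colours, the condition will hold iff these formulae are true at the root for all
values of the new variables. This proves both (a) and (b).

\emph{Boards.} For (B1) take $\Box\bigvee_{C\in\CC}\kappa_C$. For (B3) let
$\kappa=\bigvee_{C\in\DD}\kappa_C$ and take
$\Box(\kappa\land\Diamond(\kappa\land\Box s)\to\Box s)$; by (F1) this can be
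refuted iff some record sees another.

Each of (B2) and (B4) is a finite conjunction of statements of the following
form: there are no points $y_1,\dots,y_m$ of colour $C$ with $y_b\not\le y_a$ for
all $(b,a)$ in a given set $N$ of pairs. Indeed, two points are distinct iff at
least one fails to see the other, and they are neighbours iff both do. By (F1)
such a statement is expressed by
\[
\neg\bigwedge_{a=1}^m\Diamond\Big(\kappa_C\land\Box s_a\land
\bigwedge_{b:\,(b,a)\in N}\neg\Box s_b\Big).
\]

\emph{Positions.} For a variable $y$ that ranges over the positions of
$\Lambda_i$, take three propositional variables $X_y,Y_y,Z_y$. Omitting the
subscript, let $\pos(y)$ be
\begin{gather*}
\Diamond X\land\Diamond Y\land\Diamond Z\land
\Box(X\lor Y\lor Z\to\kappa_{\{i\}})\land\Box(Z\to\neg X\land\Diamond X)\\
{}\land\Box(X\lor Z\to\neg\Diamond Y)\land\Box(Y\to\neg\Diamond(X\lor Z)).
\end{gather*}
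Suppose that $X,Y,Z$ are nonempty subsets of a ladder, that $X\cap Z=\emptyset$,
and that every point of $Y$ is a neighbour of every point of $X\cup Z$. The
degree bound forces $|X|=|Z|=1$, and the absence of 4-cycles forces $|Y|=1$. It
follows that $\pos(y)$ is true at the root iff
$(X,Y,Z)=(\{b^-\},\{b\},\{b^+\})$ for a position $b$ of $\Lambda_i$.

These singletons are admissible for every position $b$. To see this, use (F1) to
choose admissible upsets $U,V,V'$ such that
\[
b^-\in U,\ \ b,b^+\notin U;\qquad b\in V,\ \ b^-,b^+\notin V;\qquad
b^+\in V',\ \ b\notin V'.
\]
The sets $(\Lambda_i\cap U)\setminus V$, $(\Lambda_i\cap V)\setminus(U\cup V')$
and $(\Lambda_i\cap V')\setminus(U\cup V)$ are admissible and contain $b^-$, $b$
and $b^+$ respectively. They satisfy the assumptions of the previous paragraph,
so they are singletons. Thus quantifying over the valuations that satisfy
$\pos(y)$ amounts to quantifying over all positions.

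\emph{Endlessness.} Put
$\delta_y=\kappa_{\{i\}}\land\Diamond Y_y\land\neg Y_y\land\neg\Diamond Z_y$.
When $y$ denotes $b$, this formula is true at the points $d\in\Lambda_i$ with
$d<b$ and $d\not\le b^+$. Such a point is a neighbour of $b^+$, since $b^+\le d$
would give $b^+\le b$. Conversely, a neighbour $d\ne b$ of $b^+$ satisfies $d<b$
by Lemma~\ref{lem:ladder}(a). So endlessness is expressed by
$\pos(y)\to\Diamond\delta_y$, and once it holds, $\delta_y$ defines
$\{b^{++}\}$.

\emph{Shadows and clauses.} By (\ref{eq:cuts}), a record has the cut $[y]$ iff it
satisfies $\Diamond Y_y\land\neg\Diamond X_y$. It has the cut $[y^*]$ iff it
satisfies
$\Diamond X_y\land\Diamond Y_y\land\neg\Diamond Z_y\land\neg\Diamond\delta_y$.
Translate a fact or shadow $R(\bar u)$ as $\Diamond(\kappa_{C_R}\land\theta)$,
where $\theta$ is the conjunction of the $k$ corresponding formulae. Translate
$y=z$ as $\Box(Y_y\leftrightarrow Y_z)$, and $y^+=z$ as
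$\Box(Z_y\leftrightarrow Y_z)$. A term $y^+$ in the conclusion of a clause is
replaced by a new variable $z$, with the extra premise $y^+=z$.

The requirements that all shadows hold and that $\Pi$ is satisfied are now
finitely many universally quantified Boolean combinations of translatable atoms.
For each, let $\chi$ say that the conjunction of $\pos(y)$ over its variables
implies its translation. \qed
\end{proof}

From now on $L$ is this logic. It is consistent, because the one-point frame is
thin and unmarked.

\section{The Lower Bound}\label{sec:lower}

In this section we reduce $A$ to $\Sat(L)$. Let $x\#=a_0\cdots a_n$. Take
position variables $y_0,\dots,y_n$ for $\Lambda_1$, and $o_i$ for $\Lambda_i$
when $2\le i\le k$. Using the translation above, let $\phi_x$ be
\begin{gather*}
\tau\land\bigwedge_{j=0}^n\pos(y_j)\land\bigwedge_{i=2}^k\pos(o_i)\land
\bigwedge_{j=0}^{n-1}(y_j^+=y_{j+1})\\
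{}\land O(y_0,o_2,\dots,o_k)\land\bigwedge_{j=0}^n I_{a_j}(y_j,o_2,\dots,o_k).
\end{gather*}
This formula can be written down in polynomial time.

\begin{lemma}\label{lem:lower}
If $\phi_x\in\Sat(L)$, then $x\in A$. If $x\in A$, then $\phi_x$ is true at the
root of a Noetherian Kripke frame for $L$, under a valuation that assigns a
singleton to each of its variables. In particular, $A\lem\Sat(L)$.
\end{lemma}

\begin{proof}
Let $\phi_x$ be true at the root of a frame that validates $L$. The frame is
thin and satisfies $\tau$, so it is marked and is a good board. The facts that
hold in it satisfy $\Pi$ and include some $P_x(\bar o)$. So $P_x(\bar o)$ is
consistent, and $x\in A$ by Lemma~\ref{lem:program}(a).

Now let $x\in A$. Let each $\Lambda_i$ be a single point above one ray, and let
$o_i$ be its position of offset zero. Take a record for every shadow, a record
for every fact in $\cl(P_x(\bar o))$, and one record of each colour in $E$. The
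facts that hold in this board are exactly those of $\cl(P_x(\bar o))$. By
Lemma~\ref{lem:program}(a) the board is good, so it validates $L$. Interpret
$p_i$ as $\{m_i\}$, let $y_j$ denote $o_1^{+j}$, and let the remaining position
variables denote $o_2,\dots,o_k$. Then $\phi_x$ is true at the root. \qed
\end{proof}

\section{The Upper Bound}\label{sec:upper}

In this section we prove $\Sat(L)\lenp A$. A good board that contains a position
is infinite, so we cannot simply guess a model. Instead we guess a small board
from which a good one can be recovered.

Fix a formula $\phi$. A \emph{witness set} in a model is a set $S$ of points with
the following property. Whenever a subformula $\Diamond\psi$ of $\phi$ is true at
$y$, the point $y$ sees a point of $S\cup\{y\}$ at which $\psi$ is true.

\begin{lemma}\label{lem:witness}
Every model on a thin frame has a witness set of size at most $(2w+1)|\phi|$.
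\end{lemma}

\begin{proof}
For each subformula $\Diamond\psi$, the maximal points of the truth set of $\psi$
form an antichain. Put into $S$ those that are high, of which there are at most
$2w$. Add one more point satisfying $\psi$, if there is any. Let $\Diamond\psi$
be true at $y$. If $y$ is the root, the extra point is a witness. Otherwise, by
(F2), $y$ sees a maximal point of the truth set, and that point is $y$ itself or
is high. \qed
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $S$ be a witness set in a model on a poset $G$, and let $e\colon H\to G$ be
order-preserving. Suppose that whenever $e(y)\le s\in S$ there is $y'\ge y$ with
$e(y')=s$. Pull the valuation back along $e$. Then a subformula of $\phi$ is true
at $y\in H$ iff it is true at $e(y)$.
\end{lemma}

\begin{proof}
We use induction, and only $\Diamond\psi$ needs an argument. A witness $y'$ for
$y$ gives the witness $e(y')$ for $e(y)$. Conversely, $e(y)$ has a witness in
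$S\cup\{e(y)\}$, and this is the image of a point that $y$ sees. \qed
\end{proof}

In particular, restricting a model to a subset that contains $S$ preserves the
truth of the subformulae of $\phi$, and $S$ remains a witness set.

Let $\Lambda$ be a tame ladder, with a threshold $h\ge1$ chosen for each ray
$\ell_0,\ell_1,\dots$. We call $\ell_h$ the \emph{border} of the ray and
$\{\ell_j\mid j>h\}$ its \emph{tail}. Points outside the tails are
\emph{explicit}. The \emph{collapse} $\overline\Lambda$ is the finite ladder
obtained by replacing each tail with one point $t$, placed below
$\ell_0,\dots,\ell_h$ and above all lower components. The natural map
$e\colon\Lambda\to\overline\Lambda$ is onto and order-preserving.

For a cut $U$ of $\Lambda$, let $\overline U$ be the upset generated by $e(U)$.
If $b$ is an explicit position of $\Lambda$, then $\overline{[b]}$ and
$\overline{[b^*]}$ are $\up b$ and $\up b\cup\up b^-$, computed in
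$\overline\Lambda$. If $b$ lies in a tail with image $t$, then
\begin{equation}\label{eq:tail}
\overline{[b]}=\overline{[b^*]}=\up t .
\end{equation}
This equation is what makes shadows useful.

\begin{definition}
A \emph{certificate} for $\phi$ consists of:
\begin{itemize}
\item tame ladders $\Lambda_1,\dots,\Lambda_k$ with thresholds;
\item a finite board $G$ whose ladders are
$\overline\Lambda_1,\dots,\overline\Lambda_k$;
\item a valuation on $G$ that makes $\phi$ true at the root, and a witness set
$S$ that contains no border.
\end{itemize}
We say that $G$ \emph{represents} a fact or shadow $R(\bar u)$ over the
$\Lambda_i$ if it has a record of colour $C_R$ with the cuts
$\overline{[u_1]},\dots,\overline{[u_k]}$. A fact is \emph{explicit} if all its
positions are. Let $P$ be the set of explicit facts that $G$ represents. We
require:
\begin{description}
\item[(C1)] $G$ represents every shadow;
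\item[(C2)] $P$ is consistent, and every explicit fact in $\cl(P)$ belongs
to~$P$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:sound}
If $\phi$ has a certificate, then $\phi$ is satisfiable in a Noetherian Kripke
frame that is a good board.
\end{lemma}

\begin{proof}
First, $G$ represents every fact in $\cl(P)$. For explicit facts this is (C2).
Any other fact has a position in a tail. Starring that position gives a shadow,
and (C1) and (\ref{eq:tail}) apply.

Build a board $H$ on the ladders $\Lambda_i$ with two kinds of records. For each
record of $G$, take a \emph{copy} with the same colour, whose cuts are the
preimages under $e$ of the original cuts. For each shadow and each fact in
$\cl(P)$, take a \emph{new} record that makes it hold.

We claim that the facts holding in $H$ are exactly those of $\cl(P)$. The record
of a shadow gives no fact. Suppose that a copy gives the fact $R(\bar b)$, so
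that $[b_i]=e^{-1}(U_i)$ for the cuts $U_i$ of the original. If $b_i$ were in a
tail, then $e^{-1}(U_i)$ would contain its whole ray, including $b_i^-$, contrary
to (\ref{eq:cuts}). So the fact is explicit. Since $U_i=\overline{[b_i]}$, it
belongs to $P$. This proves the claim, and by (C2) the board $H$ is good.

Extend $e$ to a map $H\to G$. It fixes the root and the points $m_R$, sends each
copy to its original, and sends each new record to a record representing its
fact or shadow. For every record $y$, the image $e(y)$ has the same colour, and
has the cut $\overline U$ where $y$ has the cut $U$. So $e$ is onto and
order-preserving.

We check the remaining hypothesis of Lemma~\ref{lem:transfer}. Let
$e(y)\le s\in S$. The case $s=e(y)$ is trivial. If $y$ is the root, it suffices
that $e$ is onto.

Let $y$ be a ladder point and $e(y)<s$. If $s$ comes from a higher component,
then $y$ sees every preimage of $s$. Otherwise $y=\ell_j$ and $s=\ell_i$ lie on
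one ray, and $s$ is explicit. If $y$ is explicit, then $y<s$. If $y$ is in the
tail, then $j\ge h+1\ge i+2$, because $s$ is not the border. So again $y<s$.

Finally let $y$ be a record and $e(y)<s$. If $s=m_R$, then $y$ sees $m_R$, as $e$
preserves colours. Otherwise $s\in\overline U$ for a cut $U$ of $y$. Then
$e(z)\le s$ for some $z\in U$, and the case of ladder points applies to $z$.

By Lemma~\ref{lem:transfer}, $\phi$ is true at the root of $H$. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $\phi$ is true at the root of a good board $F$, then it has a certificate of
size polynomial in $|\phi|$.
\end{lemma}

\begin{proof}
Take a witness set $S$ from Lemma~\ref{lem:witness} and add the maximal points
of $F$ to it. Write $\Lambda_i^F$ for the ladders of $F$.

\emph{The ladders.} Consider a component of $\Lambda_i^F$ that meets $S$. If it
has at most two points, we keep it and make it a component of $\Lambda_i$.
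Otherwise list it as $(\ell_j)$ according to Lemma~\ref{lem:ladder}. Split the
indices of its points in $S$ into groups, starting a new group whenever two
consecutive indices differ by at least five. For a group with least index
$\alpha$ and greatest index $\beta$, we keep the points
\[
\ell_\alpha,\ \ell_{\alpha+1},\ \dots,\ \ell_{\beta+1}\quad\text{and}\quad
t=\ell_{\beta+3}.
\]
For this group we put into $\Lambda_i$ a ray that is a separate copy of
$\ell_\alpha,\ell_{\alpha+1},\dots$, with border $\ell_{\beta+1}$. The border is
not in $S$. The components of $\Lambda_i$ are ordered as the corresponding
components and groups are ordered in $F$.

The point $t$ lies below the other kept points of its group. It lies above those
of the next group, whose indices are at least $\beta+5$. So the kept points, with
the order of $F$, form exactly the collapse $\overline\Lambda_i$. There are at
most $4|S|$ of them.

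Let $g\colon\Lambda_i\to\Lambda_i^F$ send each point to its original. This map
sends positions to positions and commutes with $^+$ on them. It is injective on
explicit points, although it need not be injective on tails.

\emph{The board.} The \emph{trace} of a cut of $\Lambda_i^F$ is its set of kept
points. Let $G$ be the restriction of $F$ to the root, the set $S$, the kept
ladder points, and one record for each combination of a colour and traces that
occurs among the records of $F$. A cut of a finite ladder is determined by its at
most two minimal points, so $G$ has polynomial size. It is a board. By
Lemma~\ref{lem:transfer}, $\phi$ is true at its root and $S$ is a witness set.

\emph{Condition (C1).} Given a shadow over the $\Lambda_i$, form a shadow over
$F$ as follows. Replace each explicit position $b$ by $g(b)$, keeping its star if
it has one. Replace each position in a tail by $t^*$, where $t=\ell_{\beta+3}$ is
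the point kept for that tail. The result has a star, so it holds in $F$. For
explicit $b$, the traces of $[g(b)]$ and $[g(b)^*]$ are $\overline{[b]}$ and
$\overline{[b^*]}$. The trace of $[t^*]$ is the upset of $t$ in
$\overline\Lambda_i$, because $\ell_{\beta+2}$ is not kept. By (\ref{eq:tail}),
$G$ represents the given shadow.

\emph{Condition (C2).} Let $b$ be an explicit position. If a cut of $\Lambda_i^F$
has the trace $\overline{[b]}$, then it contains $g(b)$ and omits $g(b)^-$, since
both points are kept. By (\ref{eq:cuts}) it equals $[g(b)]$. Hence $P$ is exactly
the set of explicit facts whose image under $g$ holds in $F$.

Apart from facts, the premises of (P4)--(P7) contain only equations, and $g$
preserves these. By induction, the image of every fact in $\cl(P)$ holds in $F$.
So every explicit fact in $\cl(P)$ belongs to $P$. A violation of (P2), (P3) or
(P8) in $\cl(P)$ would be mapped to a violation in $F$. The same is true for
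(P1), because all $O$-facts of $\cl(P)$ lie in $P$ and $g$ is injective on
explicit points. Hence $P$ is consistent. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
$\Sat(L)\lenp A$, and $L$ is Kripke complete.
\end{theorem}

\begin{proof}
On input $\phi$ the reduction has two kinds of branches. A branch of the first
kind guesses a model of polynomial size, and accepts if its frame is thin and
unmarked and $\phi$ is true at the root. As $w$ is fixed, this takes polynomial
time.

A branch of the second kind guesses the data of a certificate of polynomial size.
Everything except (C2) can be checked in polynomial time. For (C1) it suffices,
by (\ref{eq:tail}), to consider one position from each tail. For (C2), apply
Lemma~\ref{lem:program}(b), taking for $N$ the sum of all thresholds. This bounds
the weight of every explicit fact, so we can check that the explicit facts of
$\cl(P)$ belong to $P$. If a check fails, the branch rejects. Otherwise it either
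decides the consistency of $P$ and answers accordingly, or outputs a word that is
in $A$ iff $P$ is consistent.

If some branch accepts or outputs a member of $A$, then $\phi$ is satisfiable in
a Kripke frame for $L$, by Theorem~\ref{thm:axioms}(b) and
Lemma~\ref{lem:sound}.

Conversely, let $\phi\in\Sat(L)$ be true at the root of a frame $F$ that
validates $L$. If $F$ is marked, it is a good board, and
Lemma~\ref{lem:complete} provides a successful branch of the second kind. If $F$
is unmarked, restrict it to its root, its maximal points and a witness set from
Lemma~\ref{lem:witness}. The restriction has the same maximal points and no new
colours or high points. So it is thin and unmarked, and by
Lemma~\ref{lem:transfer} it provides an accepting branch of the first kind. \qed
\end{proof}

\section{The Complexity Map}\label{sec:map}

In this section we transfer the two bounds to the other families of logics and
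draw the consequences.

\begin{theorem}\label{thm:realize}
For every co-r.e.\ language $A$ there is a consistent normal logic
$L\supseteq\mathrm{Grz}$ such that $L$, $L\cap\mathrm{S5}$ and $\rho L$ are
finitely axiomatizable, and each of the problems
$B=\Sat(L)$, $\Sat(L\cap\mathrm{S5})$, $\Unp(\rho L)$ satisfies
\[
A\lem B\lenp A .
\]
\end{theorem}

\begin{proof}
For $\Sat(L)$ this is Lemma~\ref{lem:lower} and Theorem~\ref{thm:upper}.

Let $\alpha$ and $\beta$ be formulae without common variables that axiomatize $L$
and S5 over S4. Then $\Box\alpha\lor\Box\beta$ axiomatizes $L\cap\mathrm{S5}$
over S4; this is the standard description of intersections of transitive logics
\cite{CZ}. We have $\Sat(L\cap\mathrm{S5})=\Sat(L)\cup\Sat(\mathrm{S5})$ and
$\Sat(\mathrm{S5})\in\mathrm{NP}$, which gives the upper bound. In a rooted
S5-model, $\Diamond\Box p_i$ has the same truth value at all points. So $\tau$,
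and hence $\phi_x$, is not S5-satisfiable, and the lower bound follows from
Lemma~\ref{lem:lower}.

The finitely axiomatizable logics are the compact elements of the two lattices
in the Blok--Esakia theorem. So $\rho L$ is finitely axiomatizable. Also
$\gamma\notin\rho L$ iff $\neg T(\gamma)\in\Sat(L)$, which gives the upper bound.

For the lower bound, obtain $\phi_x'$ from $\phi_x$ by replacing each variable
$s$ with $\Box s'\land\neg\Box s''$, where $s'$ and $s''$ are new. A singleton is
a difference of two upsets, so Lemma~\ref{lem:lower} shows that
$\phi_x'\in\Sat(L)$ iff $x\in A$. The formula $\phi_x'$ is a conjunction of
$O(|x|+1)$ formulae $\Box\theta$ or $\Diamond\theta$, of bounded size, in which
every variable stands directly under a box.

For such $\theta$, the formula $\Box\theta$ is S4-equivalent to some $T(\gamma)$.
This follows by induction on the depth: write $\theta$ in conjunctive normal form
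over its outermost boxed subformulae and distribute $\Box$ over the conjunction.
The same applies to $\Box\neg\theta$. We can therefore compute, in polynomial
time, intuitionistic formulae $\gamma_j,\eta_l$ such that $\phi_x'$ is
S4-equivalent to $\bigwedge_jT(\gamma_j)\land\bigwedge_l\neg T(\eta_l)$. The
translation of $\bigwedge_j\gamma_j\to\bigvee_l\eta_l$ is then equivalent to
$\Box\neg\phi_x'$. So this implication is unprovable in $\rho L$ iff $x\in A$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If $A$ is co-r.e.\ and NP-closed, then $B\lenp A$ gives $B\lem A$ in
Theorem~\ref{thm:realize}. So statement 1 implies the other four. Conversely, the
theorems of a finitely axiomatizable logic are recursively enumerable, and
Theorem~\ref{thm:closure} gives NP-closure. Both properties are invariant under
$\eqm$. \qed
\end{proof}

We state the corollaries for modal logics. They hold equally for unprovability
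in superintuitionistic logics.

\begin{corollary}
Each of the classes $\Sigma^p_j$ ($j\ge1$), $\mathrm{NP}^{\mathrm{PP}}$, PSPACE,
EXP, NEXP, coNEXP and EXPSPACE has a complete problem of the form $\Sat(L)$, with
$L$ finitely axiomatizable and between S4 and S5. If the satisfiability problem
of any normal modal logic is complete for $\Pi^p_j$ or $\Delta^p_{j+1}$
($j\ge1$), then the polynomial hierarchy collapses.
\end{corollary}

\begin{proof}
The classes in the first list have decidable complete problems and are closed
under $\lenp$. So these problems are NP-closed. For the second statement, every
language in $\Sigma^p_{j+1}$ is $\lenp$-reducible to every $\Pi^p_j$-hard
language. By Theorem~\ref{thm:closure}, $\Sigma^p_{j+1}$ would be contained in
$\Pi^p_j$ or $\Delta^p_{j+1}$. \qed
\end{proof}

The next corollary shows that no assumption beyond the obviously necessary one
is needed to refute a dichotomy.

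\begin{corollary}
If NP$\neq$PSPACE, there is a finitely axiomatizable logic between S4 and S5
whose satisfiability problem is in PSPACE, but is neither in NP nor PSPACE-hard.
\end{corollary}

\begin{proof}
We use Sch\"oning's form \cite{schoening} of Ladner's diagonalization
\cite{lad75}. It states that if $\mathcal K_1,\mathcal K_2$ are recursively
presentable classes closed under finite variations, and $A_1\notin\mathcal K_1$
and $A_2\notin\mathcal K_2$ are decidable, then some
$A\notin\mathcal K_1\cup\mathcal K_2$ is $\lem$-reducible to the disjoint union
of $A_1$ and $A_2$.

Take $\mathcal K_1=\mathrm{NP}$, $A_1=\mathrm{QBF}$,
$\mathcal K_2=\{B\in\mathrm{PSPACE}\mid\mathrm{QBF}\lenp B\}$ and
$A_2=\emptyset$. The class $\mathcal K_2$ is closed under finite variations. To
present it, enumerate the pairs of a polynomial-space decider and a clocked
nondeterministic reduction. On input $x$, follow the decider if the reduction
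from QBF to its language is correct on all words of length at most $|x|$, and
otherwise decide QBF.

We obtain $A\in\mathrm{PSPACE}\setminus\mathrm{NP}$ with
$\mathrm{QBF}\not\lenp A$. Every $B$ with $A\lem B\lenp A$ has the three required
properties, so Theorem~\ref{thm:realize} applies. \qed
\end{proof}

Finally we return to the parameters of \cite{ALM}. Part (a) below is a direct
consequence of Fine's normal forms \cite{fine75}. Part (b) shows that the tower
of exponentials found for K is no upper limit for other logics. It needs no
complexity assumption.

\begin{corollary}
\begin{enumerate}
\item[(a)] For every decidable normal modal logic, satisfiability is FPT when
parameterized by the number of variables $v$ and the modality depth $d$.
\item[(b)] For every computable $f$ there are a constant $v$ and a decidable,
finitely axiomatizable logic between S4 and S5 whose satisfiability problem
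cannot be solved in time $f(\md(\phi))\cdot poly(|\phi|)$ on formulae with $v$
variables.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) From $v$ and $d$ one can compute the finitely many normal forms of depth $d$,
and a finite model of each one that is K-satisfiable. In K, the formula $\phi$ is
equivalent to the disjunction of those normal forms whose model satisfies $\phi$.
So it suffices to evaluate $\phi$ in these models and to test the normal forms
for satisfiability in the logic. The cost of the tests depends only on $v$
and~$d$.

(b) We may assume that $f$ is nondecreasing. Choose a decidable $A$ that cannot
be decided in time $O(f(2n)\cdot2^{n^2})$, and consider $L\cap\mathrm{S5}$, which
is decidable by Theorem~\ref{thm:realize}. In $\phi_x$, for $j=n,\dots,1$ in
turn, substitute $Y_{y_{j-1}},Z_{y_{j-1}},\delta_{y_{j-1}}$ for
$X_{y_j},Y_{y_j},Z_{y_j}$. The result has a constant number of variables, depth
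$n+O(1)$ and length $2^{O(n)}$, where $n=|x|$.

If $x\notin A$, the result is unsatisfiable, being an instance of $\phi_x$. If
$x\in A$, it is true in the model of Lemma~\ref{lem:lower}, where the substituted
formulae have the same truth sets as the variables they replace. An algorithm as
in the statement would therefore decide $A$ in time $f(n+O(1))\cdot2^{O(n)}$, a
contradiction. \qed
\end{proof}

\section{Conclusions and Open Problems}

We have characterized the polynomial-time degrees of finitely axiomatizable modal
and superintuitionistic logics. Closure under substitution makes every logic
NP-closed, and finite axiomatizability adds only the enumerability of theorems.
Neither reflexivity and transitivity nor the passage to intuitionistic logic
removes any degree. A dichotomy theorem in this area must therefore rely on the
form of the axioms, as the one for Horn conditions does.

Our logics are built for the purpose, and they use infinite ladders even when
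$A$ is decidable. A finitely axiomatizable logic with the finite model property
is decidable, and we do not know whether every decidable NP-closed degree
contains such a logic. It would also be interesting to know which degrees are
realized by Sahlqvist axioms or by logics of bounded width. Finally, our
polynomial-time reduction uses an unbounded number of variables. We leave open
the corresponding classification for a fixed number of variables, which is the
setting of the lower bound in \cite{ALM}.

\end{document}
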